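\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{Every finite $2$-group is a section of a $d$-maximal $2$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that finite $2$-groups which need more generators than each of their proper subgroups can have arbitrarily large nilpotency class and derived length.
\end{abstract}
\maketitle

\section{Introduction}

For a finite group $G$, let $d(G)$ be the least number of elements which generate $G$. The group $G$ is \emph{$d$-maximal} if $d(H)<d(G)$ for every proper subgroup $H$ of $G$. Every finite group has a $d$-maximal subgroup which needs at least as many generators as the group itself, so many questions about numbers of generators reduce to these groups.

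In 1973, building on an argument of Thompson, Laffey \cite{L} proved that a $d$-maximal $p$-group has class at most $2$ when $p$ is odd. For $p=2$, these groups arose in Kahn's work on Stiefel--Whitney classes \cite{K}, and Minh \cite{M} found an example of class $3$. It has remained open whether the class of a $d$-maximal $2$-group is bounded; see \cite{GK,LSS}. Several results point towards a bound. Gonz\'alez-S\'anchez and Klopsch \cite{GK} show that the conclusion of Laffey's theorem holds for $p=2$ if $2^{d(G)}$ is replaced by the order of the largest abelian quotient of exponent dividing $4$, and this substitute is used in \cite{HPPS} to bound the number of generators of linear $2$-groups. Lucchini, Sabatini and Stanojkovski \cite{LSS} prove that all $d$-maximal groups are supersoluble, and so those of odd order have derived length at most $3$. The extremal examples obtained by probabilistic methods by Eberhard and Sabatini \cite{ES} have class $2$, and we know of no example in the literature of class greater than $3$. We prove the following.

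\begin{theorem}\label{main}
Every finite $2$-group is isomorphic to a section of a $d$-maximal finite $2$-group.
\end{theorem}

Thus neither the class nor the derived length of a $d$-maximal $2$-group is bounded. Indeed, as free groups are residually finite $2$-groups, no non-trivial law holds in all $d$-maximal $2$-groups. The simplest members of our family already realise every class.

\begin{theorem}\label{class}
For each integer $c\ge 2$, there is a metabelian $d$-maximal finite $2$-group $G$ of class exactly $c$ with $d(G)=2^{c-1}+c-1$.
\end{theorem}

The examples bear some resemblance to the groups which Giudici and Parker \cite{GP} use to construct commuting graphs of large diameter. Their groups satisfy $[x_i,x_j]=y_{j-i-1}$ for $j\ge i+2$. Because commutators are identified according to a rule on the subscripts, a dimension count connects each generator to the preceding ones. Because the term with extreme subscript cannot cancel, the connection takes many steps. We index generators by the subsets of $\{1,\dots,m\}$ and identify commutators with products of \emph{squares} of generators with neighbouring subscripts. A count then forces a subgroup which needs many generators to pass from each subscript to the next (Lemma~\ref{dmax}), and the extreme term of an $m$-fold commutator survives (Lemma~\ref{long}). Two of our ingredients are familiar from the theory of $p$-central and powerful groups: bounding the number of generators by counting squares, and rescaling unitriangular matrices to place them in a congruence subgroup (compare \cite{LM}). We prove everything that we need.

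The number of generators in Theorem~\ref{class} is exponential in the class, and we do not know whether this can be avoided.

\begin{question}
Is there a constant $C$ such that every non-abelian $d$-maximal finite $2$-group $G$ has class at most $C\log d(G)$?
\end{question}

\section{The construction}

Let $m$ and $n$ be positive integers. The commutative ring
$$\widetilde R=\Z[t_1,\dots,t_m]/(t_1^2-2t_1,\dots,t_m^2-2t_m)$$
has a $\Z$-basis consisting of the monomials $t_S=\prod_{i\in S}t_i$ with $S\subseteq\{1,\dots,m\}$, where $t_\emptyset=1$. Since $(2-t_i)^2=2(2-t_i)$, there is a ring automorphism $\sigma_i$ of $\widetilde R$ with
$$\sigma_i(t_j)=\begin{cases}2-t_i& j=i\\ t_j& j\ne i.\end{cases}$$
These automorphisms commute and have order $2$. Put $a_S=m+1-|S|$, so that $a_S\ge1$, and let $J$ be the additive subgroup of $\widetilde R$ spanned by the elements $2^{a_S}t_S$. We have
$$t_it_S=\begin{cases}2t_S& i\in S\\ t_{S\cup\{i\}}& i\notin S\end{cases}
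\qquad\text{and}\qquad
\sigma_i(t_S)=\begin{cases}2t_{S\setminus\{i\}}-t_S& i\in S\\ t_S& i\notin S.\end{cases}$$
Adding an element to $S$ lowers $a_S$ by one, so these formulas show that $J$ is an ideal and is invariant under each $\sigma_i$. Hence the $\sigma_i$ act on the finite ring $R=\widetilde R/J$, and they act trivially on $R/2R$. We keep the notation $t_S$ for the image of $t_S$ in $R$. The additive group of $R$ is then the direct sum of the $2^m$ cyclic groups $\Z t_S$, and $t_S$ has order $2^{a_S}$. In particular, $1$ has order $2^{m+1}$.

For $k\ge 1$, put $R_k=\{b\in R\mid 2^kb=0\}$. The orders of the $t_S$ were chosen to give the next lemma.

\begin{lemma}\label{step}
For every $k\ge1$, we have $2R_{k+1}\subseteq 2R_k+\sum_{i=1}^m(\sigma_i-1)R_k$.
\end{lemma}

\begin{proof}
The group $R_{k+1}$ is spanned by the elements $t_S$ with $a_S\le k$, which lie in $R_k$, and the elements $b=2^{a_S-k-1}t_S$ with $a_S\ge k+1$. In the second case $a_S\ge2$, so we may choose $i\notin S$. Then $z=bt_i=2^{a_S-k-1}t_{S\cup\{i\}}$ lies in $R_k$, and $\sigma_i(z)=b(2-t_i)=2b-z$. Hence $2b=2z+(\sigma_i-1)z$.
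\end{proof}

Let $M$ be the ring of $n\times n$ matrices over $R$. Define $N$ to be the set $M$ with the operation
$$X\circ Y=X+Y+4XY.$$
This operation is associative with identity $0$, and the inverse of $X$ is the finite sum $-X+4X^2-16X^3+\cdots$. So $N$ is a finite $2$-group. Let $E$ be an elementary abelian group of order $2^m$ with basis $\sigma_1,\dots,\sigma_m$, acting on the entries of the matrices. Our group is
$$G=G_{m,n}=N\rtimes E.$$
We use the convention $[g,h]=g^{-1}h^{-1}gh$. To distinguish squares in $N$ from squares in $M$, we write $s(X)=X\circ X=2X+4X^2$. We also set
$$r=2^mn^2\qquad\text{and}\qquad M_k=\{X\in M\mid 2^kX=0\}.$$
Thus $M_k$ is the ideal of matrices with entries in $R_k$, and we have $|M_1|=|M/2M|=2^r$ and $M_{m+1}=M$.

\begin{lemma}\label{facts}
Let $I$ be an $E$-invariant ideal of $M$ and let $K$ be a subgroup of $N$.
\begin{enumerate}
\item[(i)] $I$ is a normal subgroup of $G$, and its cosets in $N$ are its additive cosets. The group $N$ centralises $I/2I$, and the operations $\circ$ and $+$ agree on $I/2I$.
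\item[(ii)] $G/2M$ is elementary abelian of order $2^{r+m}$.
\item[(iii)] For $X,Y\in N$, we have $s(X)=s(Y)$ if and only if $X$ and $Y$ lie in the same coset of $M_1$. In particular, $|s(K)|=|K:K\cap M_1|$.
\item[(iv)] $s(M_k)=2M_k$ for all $k\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The natural map $M\to M/I$ respects $\circ$, which gives the first sentence of (i). If $X\in M$ and $Z\in I$, then $X\circ Z\equiv X+Z\equiv Z\circ X \pmod{2I}$, which gives the second. Part (ii) follows from (i) with $I=M$, because $E$ acts trivially on $M/2M$.

For (iii), put $D=2(X-Y)$. Then
$$s(X)-s(Y)=D+2(XD+DY).$$
This vanishes if $D=0$. Conversely, if it vanishes, then $D\in 2^kM$ implies $D\in2^{k+1}M$ for each $k\ge0$, and so $D=0$. This proves (iii).

Finally, $s(M_k)\subseteq 2M_k$, and both sets have size $|M_k:M_1|$ by (iii). So (iv) holds.
\end{proof}

We can now show that our groups are $d$-maximal. Recall that the Frattini subgroup $\Phi(H)$ of a finite $2$-group $H$ is generated by the squares and commutators in $H$, and that $|H:\Phi(H)|=2^{d(H)}$.

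\begin{lemma}\label{dmax}
The group $G$ is $d$-maximal, and $d(G)=r+m$.
\end{lemma}

\begin{proof}
Let $H\le G$ and put $K=H\cap N$. As $G/N$ is elementary abelian, we have $s(K)\subseteq\Phi(H)\le K$. By Lemma~\ref{facts}(iii),
\begin{equation}\label{count}
2^{d(H)}=|H:K|\,|K:\Phi(H)|\le 2^m\,\frac{|K|}{|s(K)|}=2^m\,|K\cap M_1|\le 2^{m+r}.
\end{equation}
Together with Lemma~\ref{facts}(ii), this shows that $d(H)\le d(G)=r+m$.

Assume that $d(H)=r+m$. We must prove that $H=G$. Equality holds throughout \eqref{count}, and therefore
$$HN=G,\qquad \Phi(H)=s(K)\qquad\text{and}\qquad M_1\le K.$$
We show by induction that $M_k\le K$ for all $k\ge1$.

Suppose that $M_k\le K$, and put $L=\Phi(H)\cap M_k$. By Lemma~\ref{facts}(iv), we have $2M_k\le L\le M_k$, and so $L$ is an additive subgroup of $M$ by Lemma~\ref{facts}(i). Let $1\le i\le m$. Since $HN=G$, we may choose $h\in H\cap N\sigma_i$. If $Z\in M_k$, then $Z\in H$ and so $[Z,h]\in L$. As $N$ centralises $M_k/2M_k$, we also have
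$$[Z,h]\equiv\sigma_i(Z)-Z\pmod{2M_k}.$$
It follows that $L$ contains $2M_k+\sum_{i=1}^m(\sigma_i-1)M_k$. Applying Lemma~\ref{step} to each matrix entry, we obtain $2M_{k+1}\subseteq L$.

Now let $Y\in M_{k+1}$. Then $s(Y)\in 2M_{k+1}\subseteq\Phi(H)=s(K)$, so $s(Y)=s(X)$ for some $X\in K$. By Lemma~\ref{facts}(iii), $Y\in X\circ M_1\subseteq K$. Thus $M_{k+1}\le K$, and the induction is complete. Taking $k=m+1$ gives $K=N$, and hence $H=HN=G$.
\end{proof}

\begin{lemma}\label{long}
The group $G$ has class exactly $m+1$.
\end{lemma}

\begin{proof}
For $k\ge0$, the group $N$ centralises $2^kM/2^{k+1}M$ by Lemma~\ref{facts}(i), and so does $E$ because $(\sigma_i-1)M\subseteq 2M$. Since $G/2M$ is abelian and $2^{m+1}M=0$, the class of $G$ is at most $m+1$.

Let $Z\in2^kM$ and $D=[Z,\sigma_i]$. Then $Z\circ D=\sigma_i(Z)$, that is,
$$(1+4Z)D=\sigma_i(Z)-Z\in2^{k+1}M.$$
As $1+4Z$ is a unit of $M$, it follows that $D\in 2^{k+1}M$ and
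\begin{equation}\label{comm}
[Z,\sigma_i]\equiv\sigma_i(Z)-Z\pmod{2^{k+2}M}.
\end{equation}
Modulo $2^{k+2}M$, the right-hand side depends only on $Z$ modulo $2^{k+1}M$.

Identify $R$ with the scalar matrices, and put $Z_0=t_1\cdots t_m$ and $Z_k=[Z_{k-1},\sigma_k]$ for $1\le k\le m$. Since $\sigma_k(t_k)-t_k=2(1-t_k)$, induction using \eqref{comm} gives
$$Z_k\equiv 2^k(1-t_1)\cdots(1-t_k)\,t_{k+1}\cdots t_m\pmod{2^{k+1}M}.$$
In particular, $Z_m=2^m\sum_S(-1)^{|S|}t_S$. The term with $S=\emptyset$ is non-zero, and all the other terms vanish. So $[Z_0,\sigma_1,\dots,\sigma_m]$ is non-trivial, and the class of $G$ is at least $m+1$.
\end{proof}

Write $U_n$ for the group of upper unitriangular $n\times n$ matrices over $\GF(2)$.

\begin{lemma}\label{section}
If $m\ge 2n-4$, then $U_n$ is isomorphic to a section of $G_{m,n}$.
\end{lemma}

\begin{proof}
Let $U$ be the group of upper unitriangular $n\times n$ matrices over $\Z$. For $u=(u_{ij})\in U$, let $\theta(u)\in M$ be the strictly upper triangular matrix whose $(i,j)$-entry is $4^{j-i-1}u_{ij}$ for $i<j$. For $u,v\in U$ and $i<j$, the $(i,j)$-entry of $\theta(u)\circ\theta(v)$ is
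$$4^{j-i-1}\Bigl(u_{ij}+v_{ij}+\sum_{i<k<j}u_{ik}v_{kj}\Bigr)=4^{j-i-1}(uv)_{ij}.$$
Hence $\theta:U\to N$ is a homomorphism. If $\theta(u)=0$, then $2^{m+1}$ divides $4^{j-i-1}u_{ij}$ for all $i<j$. Since $2(j-i-1)\le 2n-4\le m$, each of these $u_{ij}$ is even. Therefore reduction modulo $2$, which maps $U$ onto $U_n$, factors through the subgroup $\theta(U)$ of $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $P$ be a finite $2$-group and put $n=|P|$. The regular representation embeds $P$ in $\mathrm{GL}_n(2)$, and so in its Sylow $2$-subgroup $U_n$. By Lemma~\ref{section}, $P$ is isomorphic to a section of $G_{2n,n}$, which is $d$-maximal by Lemma~\ref{dmax}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
Take $G=G_{c-1,1}$. As $R$ is commutative, $N$ is abelian and $G$ is metabelian. Now apply Lemmas~\ref{dmax} and \ref{long}.
\end{proof}

We end with the smallest cases. The group $G_{m,1}$ has order $2^{m+(m+2)2^{m-1}}$. Thus $G_{1,1}$ is the central product of a cyclic group of order $4$ and a dihedral group of order $8$, and $G_{3,1}$ is a $d$-maximal group of class $4$ and order $2^{23}$ which needs $11$ generators.

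\end{document}
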